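\documentclass[12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}
\setlist[enumerate,1]{label=(\roman*)}
\numberwithin{equation}{section}

\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ch}{ch}
\newcommand{\Mbar}{\overline{M}}
\newcommand{\vir}{\mathrm{virt}}
\newcommand{\GW}{\mathsf{GW}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ee}{\epsilon}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\title[The critical dimension of Gopakumar--Vafa resummation]{The critical dimension of\\ Gopakumar--Vafa resummation}
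\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In a fixed curve class, the all-genus equivariant Gromov--Witten series of a Calabi--Yau fivefold is expected to be a rational function of exponentials. For special torus actions, formulae of this kind hold in every odd dimension, and Schuler asked whether they persist for general actions. We show that they do not. In every dimension $N\geq4$ other than five we exhibit Calabi--Yau $N$-folds whose series diverge factorially in every degree. They are the local models of the standard flops and their products with affine spaces. We also compute the first-order deformation of the D\"anzer--Schuler sine formula and its large-genus asymptotics. Finally, we prove divergence for all Calabi--Yau local rational curves of dimension at least seven, and for the product with $\bC^4$ of any smooth quasi-projective toric Calabi--Yau variety containing a complete curve.
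\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}
Let $Z$ be a smooth toric Calabi--Yau variety of dimension $N$ with torus $T$, and let $\beta\neq0$ be a curve class. We study the series
\begin{equation}\label{eq:series}
 \sum_{g\geq0}u^{2g-2}\,\GW_{g,\beta}(Z),\qquad
 \GW_{g,\beta}(Z)\coloneqq\int_{[\Mbar_g(Z,\beta)]^{\vir}_T}1 .
\end{equation}
Its coefficients are rational functions of the equivariant parameters. We call a choice of parameters \emph{Calabi--Yau} if the holomorphic volume form has weight zero. These choices form a hyperplane.

For $N=3$ the Gopakumar--Vafa formula expresses \eqref{eq:series} as a rational function of $\mathrm e^{\mathrm iu}$. For $N=5$, Brini and Schuler \cite{BS24} proposed that the series computes the membrane index of Nekrasov and Okounkov \cite{NO16}. At Calabi--Yau parameters $\ee_i$ it should then be rational in the variables $\mathrm e^{u\ee_i/2}$ \cite[Conj.~A]{Sch26}. See \cite{GPS26,HS26} for evidence.

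There are signs of a similar theory in higher dimensions. Schuler observed that in every odd dimension, for suitably special torus actions, the series is rational in exponentials of products and quotients of weights. He asked whether this remains true for arbitrary actions \cite[Sec.~0.6.7]{Sch26}. D\"anzer and Schuler \cite[Thm.~C]{DS26} then found a trigonometric formula on an $n$-dimensional space of parameters for the local model of the standard flop,
\[
 Z_n=\Tot\cO_{\bP^{n-1}}(-1)^{\oplus n},\qquad n\geq2 .
\]

We answer Schuler's question in the negative, in every dimension. Say that a sequence of complex numbers $a_g$ has \emph{factorial growth of order $r$} if
\[
 \limsup_{g\to\infty}\big(|a_g|/g!^{\,r}\big)^{1/g}>0 .
\]
This is a lower bound, and for $r>0$ it forces $\sum a_gu^{2g}$ to have radius of convergence zero. ``Almost all'' always refers to Lebesgue measure.

\begin{mainthm}\label{thm:A}
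Let $n\geq2$ and $m\geq0$, and suppose that the dimension $N=2n-1+m$ of $Z_n\times\bC^m$ is neither $3$ nor $5$. For every degree $d>0$ and almost all Calabi--Yau parameters, the sequence $\GW_{g,d}(Z_n\times\bC^m)$ has factorial growth of order $1$ if $N$ is even, and of order $2$ if $N$ is odd.

For the fivefold $Z_2\times\bC^2$ and every $d>0$, the sequence has factorial growth of order $2$ for almost all parameters once the Calabi--Yau condition is dropped.
\end{mainthm}

Suppose that $f_1,\ldots,f_k$ are rational functions of the parameters. A rational expression in $\mathrm e^{uf_1},\ldots,\mathrm e^{uf_k}$ is then meromorphic in $u$ for almost all parameters. So none of the series in Theorem~\ref{thm:A} is of this form. In particular, five is the only dimension above three in which a Gopakumar--Vafa resummation can hold for all equivariant Calabi--Yau varieties, and in dimension five the hypothesis on the torus action is necessary.

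\subsection{Leaving the anti-diagonal specialisation}
Let $\ee_0,\ldots,\ee_{n-1}$ and $\delta_0,\ldots,\delta_{n-1}$ be the weights on the base and the fibres of $Z_n$. Put
\[
 h_l=\ee_l+\delta_l,\qquad \ee_{li}=\ee_l-\ee_i,\qquad
 p_i=\prod_{l\neq i}\ee_{li},\qquad A_{ij}=\prod_{l\neq i,j}\ee_{li},
\]
and use $(\ee,h)$ as coordinates. The formula of D\"anzer and Schuler holds in the \emph{anti-diagonal specialisation} $h=0$. In Theorem~\ref{thm:formula} we give a closed formula for all first derivatives of the series at $h=0$. Besides elementary functions, it involves a single divergent series,
\begin{equation}\label{eq:E}
 \cE(x;y)=\sum_{k\geq1}\frac{|B_{2k}|}{2k\,(2k)!}\,\big(B_{2k}(x)-B_{2k}\big)\,y^{2k},
\end{equation}
where $B_{2k}(x)$ and $B_{2k}$ are the Bernoulli polynomials and numbers. This determines the large-genus asymptotics.

\begin{mainthm}\label{thm:B}
Let $n\geq4$ and $d>0$. For generic $\ee$, as $g\to\infty$,
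\[
 \frac{\partial\,\GW_{g,d}(Z_n)}{\partial h_l}\bigg|_{h=0}
 =(-1)^{n(d-1)+(n+1)g}\,\frac{8\,(2g-1)!}{d^2}
 \sum_{i\neq l}\Big(\frac{A_{il}}{4\pi^2}\Big)^{2g}\big(\sigma_{il}+o(1)\big),
\]
where
\[
 \sigma_{il}=\sum_{j\neq i,l}\frac{\sin^2(\pi d\,\ee_{li}/\ee_{ji})}{\ee_{ji}A_{ij}A_{ji}} .
\]
On every linear space of parameters that strictly contains $\{h=0\}$, the sequence $\GW_{g,d}(Z_n)$ has factorial growth of order $2$ at almost all points.
\end{mainthm}

Thus for $n\geq4$ the anti-diagonal specialisation is a maximal linear space on which the series converges. The formula also shows what is special about dimension five. If $n=3$ and $\{i,j,l\}=\{0,1,2\}$, then $A_{il}=-A_{jl}$ and $\sigma_{il}=-\sigma_{jl}$, so the divergences from the two ends of a line cancel. For $n\geq4$ the rates $A_{il}^2$ are pairwise distinct.

\subsection{Other toric targets}
The divergence is not peculiar to flops.

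\begin{mainthm}\label{thm:C}
In both of the following cases, $\GW_{g,\beta}(Z)$ has factorial growth of order $2$ for almost all Calabi--Yau parameters.
\begin{enumerate}
\item $Z=X\times\bC^m$, where $m\geq4$ and $X$ is any smooth quasi-projective toric Calabi--Yau variety containing a complete curve. Here $\beta$ is the class of a complete invariant curve of minimal degree with respect to an ample line bundle.
\item $Z=\Tot\bigoplus_{j=1}^{N-1}\cO_{\bP^1}(a_j)$, where $N\geq7$ and $\sum_ja_j=-2$. Here $\beta$ is the class of the zero section.
\end{enumerate}
\end{mainthm}

\subsection{Methods and earlier work}
We have no formula for the invariants at general parameters, and we do not need one. Up to simple denominators, the genus-$g$ invariant is a polynomial of degree $O(g)$. Factorial growth of one Taylor coefficient at one point therefore forces factorial growth almost everywhere (Lemma~\ref{lem:growth}). This principle is classical in potential theory. We expand at points where tangent weights vanish or occur in opposite pairs, so that the relevant Hodge integrals can be evaluated.

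Choosing weights in this way goes back to Faber and Pandharipande \cite{FP00} and underlies \cite{PZ10,Sch26,DS26}. Giacchetto, Pandharipande and Schuler \cite{GPS26} expand around two vanishing weights to verify their conjecture on quintuple Hodge integrals in that regime. Up to normalisation, \eqref{eq:E} is the logarithmic derivative of the $q$-gamma series in their conjecture. For threefolds, growth in the genus was studied by Couso-Santamar\'ia, Schiappa and Vaz \cite{CSV16}. There it is exponential in fixed degree, and factorial growth appears only when the degree increases as well.

\subsection{What is not proved}
We do not prove the fivefold conjecture of \cite{Sch26}; our results only delimit its possible scope. We obtain divergence for almost all parameters, not for a prescribed one-parameter subgroup. We do not claim that the orders of growth are optimal, and we do not show that every toric Calabi--Yau variety of dimension $N\neq3,5$ with a complete curve has a divergent series.

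\subsection*{AI disclosure}
This paper was written by an AI system. No step relies on computer calculation.

\section{Setup and notation}

\subsection{Hodge integrals}
Let $\lambda_i$ and $\ch_i$ be the Chern classes and Chern characters of the Hodge bundle, and write $\Lambda(x)=\sum_i(-1)^i\lambda_ix^{g-i}$. Mumford's relation \cite{Mum83} is
\begin{equation}\label{eq:Mumford}
 \Lambda(x)\Lambda(-x)=(-x^2)^g .
\end{equation}
It implies that $\lambda_g^2=0$ for $g>0$, that $\lambda_{g-1}^2=2\lambda_g\lambda_{g-2}$ for $g>1$, and that $\ch_{2k}=0$ for $k>0$. Set
\[
 \varphi(y)=\frac{y/2}{\sin(y/2)}=\sum_{g\geq0}b_gy^{2g},\qquad
 \log\varphi(y)=\sum_{k\geq1}c_ky^{2k},\qquad c_k=\frac{|B_{2k}|}{2k\,(2k)!}.
\]
We use the following evaluations:
\begin{gather}
 \int_{\Mbar_{g,1}}\lambda_g\psi^{2g-2}=b_g,\qquad
 \sum_{g\geq1}y^{2g}\int_{\Mbar_{g,1}}\lambda_{g-1}\psi^{2g-1}=\varphi(y)\log\varphi(y),\label{eq:linear}\\
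 \int_{\Mbar_{g,2}}\lambda_g\,\psi_1^a\psi_2^{2g-1-a}=\binom{2g-1}{a}b_g,\label{eq:lambdag}\\
 L_g\coloneqq\int_{\Mbar_{g,1}}\lambda_g\lambda_{g-1}\psi^{g-1}=\frac{|B_{2g}|}{2^{2g-1}(2g-1)!!\,2g},\label{eq:L}\\
 M_g\coloneqq\int_{\Mbar_{g,1}}\lambda_{g-1}^3\psi=\frac{|B_{2g}B_{2g-2}|}{2g\,(2g-2)!}\qquad(g\geq2).\label{eq:M}
\end{gather}
Here \eqref{eq:linear} is contained in \cite[Thm.~2]{FP00}, \eqref{eq:lambdag} is a case of the $\lambda_g$-theorem \cite{FP03}, and \eqref{eq:L} is due to Faber \cite{Fab99}. Equation \eqref{eq:M} follows from \cite[Thm.~4]{FP00} and the dilaton equation. Since $|B_{2g}|\sim2(2g)!/(2\pi)^{2g}$, there is a constant $c>0$ with
\begin{equation}\label{eq:LM}
 L_g\geq c^g\,g!,\qquad M_g\geq c^g\,g!^{\,2}.
\end{equation}

\subsection{Localisation}
By virtual localisation \cite{GP99,Liu13}, the invariants of a smooth toric variety are sums over connected graphs $\Gamma$. A vertex $\nu$ is labelled by a fixed point and a genus $g_\nu$. An edge $e$ is labelled by a complete invariant curve and a degree $d_e$. The total genus is $b_1(\Gamma)+\sum_\nu g_\nu$, and $\Gamma$ contributes
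\begin{equation}\label{eq:loc}
 \frac1{|\mathrm{Aut}\,\Gamma|}\prod_eE_e\ \prod_\nu \mathrm e_\nu^{\val(\nu)-1}
 \int_{\Mbar_{g_\nu,\val(\nu)}}\frac{\prod_w\Lambda(w)}{\prod_{e\ni\nu}(\omega_{\nu,e}-\psi_e)} .
\end{equation}
In this formula $w$ runs over the tangent weights at $\nu$ and $\mathrm e_\nu$ is their product. The weight $\omega_{\nu,e}$ is the tangent weight of the curve divided by $d_e$. If $f$ is the cover corresponding to $e$, then $d_eE_e$ is the Euler class of the moving part of $H^1(f^*T_Z)-H^0(f^*T_Z)$. The unstable integrals over $\Mbar_{0,1}$ and $\Mbar_{0,2}$ are read as $\omega$ and $1/(\omega_1+\omega_2)$.

We normalise the series of a one-valent vertex as
\[
 V(\omega;w_1,\ldots,w_N)=1+\sum_{g\geq1}u^{2g}V_g,\qquad
 V_g=\int_{\Mbar_{g,1}}\frac{\prod_k\Lambda(w_k)}{\omega(\omega-\psi)} .
\]

The variety $Z_n$ has fixed points $P_0,\ldots,P_{n-1}$. At $P_i$ the tangent weights are
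\begin{equation}\label{eq:weights}
 h_i\qquad\text{and}\qquad \ee_{li},\ \ h_l-\ee_{li}\quad(l\neq i).
\end{equation}
For the degree-$d$ cover of the line through $P_i$ and $P_j$, put $\omega=\omega_{ij}=\ee_{ji}/d$. The normal bundle of the line is $\cO(1)^{\oplus(n-2)}\oplus\cO(-1)^{\oplus n}$, so the edge factor is
\begin{equation}\label{eq:edge}
 E_{ij}=\frac{(-1)^d}{d\cdot d!^2\,\omega^{2d}}\,
 \frac{\prod_{l}\prod_{a=1}^{d-1}(h_l-\ee_{li}+a\omega)}{\prod_{l\neq i,j}\prod_{a=0}^{d}(\ee_{li}-a\omega)},
 \qquad E_{ij}\big|_{h=0}=\frac{(-1)^{n(d-1)}}{d\,p_ip_j}.
\end{equation}

Let $v_1,\ldots,v_m$ be the weights on $\bC^m$. The Calabi--Yau condition for $Z_n\times\bC^m$ reads $\sum_lh_l+\sum_kv_k=0$. For fixed $n$ and $d>0$ define
\[
 G^m_g\coloneqq v_1\cdots v_m\,\GW_{g,d}(Z_n\times\bC^m)=\int_{[\Mbar_g(Z_n,d)]^{\vir}_T}\prod_{k=1}^m\Lambda(v_k).
\]
The moduli space is proper, so $G_g^m$ is a polynomial in $(\ee,h,v)$ of degree $O(g)$. On the fixed locus of $\Gamma$, the insertion $\Lambda(v_k)$ gives one factor $\Lambda(v_k)$ at each vertex and an overall factor $v_k^{b_1(\Gamma)}$. For generic $\ee$, every graph contributes a polynomial in $(h,v)$. The graphs with one edge contribute
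\begin{equation}\label{eq:oneedge}
 u^{-2}\sum_{i<j}C_{ij}V_{ij}V_{ji},\qquad C_{ij}=-\omega_{ij}^2E_{ij},\qquad
 C^0_{ij}\coloneqq C_{ij}\big|_{h=0}=\frac{(-1)^{n(d-1)}}{d^3A_{ij}A_{ji}}
\end{equation}
to $\sum_gu^{2g-2}G_g^m$. Here $V_{ij}$ is the vertex series with $\omega=\omega_{ij}$ and with the weights \eqref{eq:weights} together with $v_1,\ldots,v_m$. Every other graph has a vertex of valence at least two, so its contribution vanishes at $h=0$.

\subsection{Detecting divergence}
For a polynomial $G$, let $\|G\|$ be the largest modulus of a coefficient. A sequence of polynomials $G_g$ has factorial growth of order $r$ if the sequence $\|G_g\|$ does.

\begin{lem}\label{lem:growth}
Let $G_g$ be polynomials on $\bC^k$ of degree $O(g)$.
\begin{enumerate}
\item If $G_g\circ\phi$ has factorial growth of order $r$ for some fixed affine-linear map $\phi\colon\bC^{k'}\to\bC^k$, then so does $G_g$.
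\item If $G_g$ has factorial growth of order $r$, then so does $G_g(x)$ for almost all $x\in\bC^k$.
\end{enumerate}
\end{lem}

\begin{proof}
Expanding monomials gives $\|G_g\circ\phi\|\leq C^g\|G_g\|$ for some constant $C$. This proves (i).

For (ii), fix a torus $\mathbb T=\{|x_i|=\rho_i\}$ with all $\rho_i>0$, and give it the Haar probability measure. There is a constant $C$ such that, for $g\geq1$,
\[
 \sup_{\mathbb T}\log|G_g|\leq\log\|G_g\|+Cg,\qquad
 \int_{\mathbb T}\log|G_g|\geq\log\|G_g\|-Cg .
\]
The first bound is the triangle inequality. The second follows by rescaling from Mahler's inequality \cite{Mah62}: if $G$ has degree at most $D$, then $\|G\|\leq2^{kD}\exp\int\log|G|$, with the integral taken over the unit torus.

Pass to a subsequence on which $\|G_g\|\geq c^gg!^{\,r}$ with $c>0$. The functions
\[
 f_g=C-\tfrac1g\log\big(|G_g|/\|G_g\|\big)
\]
are non-negative on $\mathbb T$ and have integral at most $2C$. By Fatou's lemma, $\liminf f_g$ is finite almost everywhere on $\mathbb T$. At every such point, $G_g(x)$ has factorial growth of order $r$. Fubini's theorem completes the proof.
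\end{proof}

We will combine this with an elementary fact. If $\rho_1,\ldots,\rho_k\in\bC^\times$ are distinct and $\alpha_1,\ldots,\alpha_k$ are not all zero, then
\begin{equation}\label{eq:expsum}
 \limsup_{g\to\infty}\Big|\sum_i\alpha_i\rho_i^g\Big|^{1/g}>0,
\end{equation}
because $\sum_i\alpha_i/(1-\rho_iz)$ is not an entire function.

\section{The first-order deformation and proof of Theorem \ref{thm:B}}

Throughout this section $m=0$.

\subsection{Deforming the vertex}
We begin with a Hodge integral identity. The integrals are evaluated by Mumford's formula, as in \cite[Sec.~4.3]{FP00}; see also \cite{Li06}. What we need is the factorised form of the answer.

\begin{lem}\label{lem:ch}
For every $k\geq1$,
\[
 \sum_{g\geq1}y^{2g}\int_{\Mbar_{g,1}}\frac{\lambda_g\,(2k-1)!\ch_{2k-1}}{1-\psi}
 =B_{2k}\,\varphi(y)\sum_{r>k}\binom{2r}{2k}c_r\,y^{2r}.
\]
\end{lem}

\begin{proof}
For $g\leq k$ the integral vanishes for dimension reasons, so let $g>k$. Mumford's formula \cite{Mum83,FP00} states that
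\[
 (2k-1)!\ch_{2k-1}=\frac{B_{2k}}{2k}\Big(\kappa_{2k-1}-\psi^{2k-1}
 +\frac12\sum_\iota\iota_*\!\!\sum_{a+b=2k-2}\!\!(-1)^a\psi_\bullet^a\psi_\circ^b\Big).
\]
Here $\kappa_{2k-1}$ is the pushforward of $\psi_2^{2k}$ from $\Mbar_{g,2}$, and $\iota$ runs over the gluing maps with ordered branches $\bullet,\circ$. The class $\lambda_g$ vanishes on the non-separating boundary divisor. On $\Mbar_{j,1}\times\Mbar_{g-j,2}$ it restricts to $\lambda_j\lambda_{g-j}$, so the cotangent class on the first factor must occur with exponent $2j-2$. By \eqref{eq:linear} and \eqref{eq:lambdag}, the coefficient of $y^{2g}$ on the left-hand side is therefore
\begin{equation}\label{eq:coef}
 \frac{B_{2k}}{2k}\Big(-b_g+\sum_{j=0}^k\binom{2g-2j-1}{2k-2j}b_jb_{g-j}\Big).
\end{equation}

The sum over $j$ is the coefficient of $s^{2k}y^{2g}$ on the left-hand side of the identity
\[
 \varphi(sy)\,\frac{\varphi((1+s)y)-1}{1+s}
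 =\frac{\varphi(y)-\varphi(sy)}{1+s}
 +\varphi(y)\,s\,\partial_s\log\frac{\varphi((1+s)y)}{\varphi(sy)} .
\]
This identity follows from $\partial_s\log\varphi(sy)=\frac1s-\frac y2\cot\frac{sy}2$ and
\[
 \cot\frac{sy}2-\cot\frac{(1+s)y}2=\frac{\sin(y/2)}{\sin(sy/2)\,\sin((1+s)y/2)} .
\]
Since $g>k$, the coefficient of $s^{2k}y^{2g}$ in the first term on the right is $b_g$. It cancels the $-b_g$ in \eqref{eq:coef}. The coefficient of $s^{2k}$ in the second term is $2k\,\varphi(y)\sum_{r>k}\binom{2r}{2k}c_ry^{2r}$. This proves the lemma.
\end{proof}

\begin{prop}\label{prop:vertex}
Consider the vertex series $V$ with the weight $\eta_0$ and the pairs of weights $a_l,\ \eta_l-a_l$ for $1\leq l\leq n-1$. Put $y^2=(-1)^n(u\,a_1\cdots a_{n-1}/\omega)^2$. Modulo terms of order two in $\eta$,
\[
 \frac{V}{\varphi(y)}=1-\frac{\log\varphi(y)}{\omega}\sum_{l=0}^{n-1}\eta_l
 +\frac1\omega\sum_{l=1}^{n-1}\eta_l\,\cE\Big(\frac{a_l}{\omega};\frac{\omega y}{a_l}\Big).
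\]
\end{prop}

\begin{proof}
To first order, $\Lambda(\eta_0)=(-1)^g(\lambda_g-\eta_0\lambda_{g-1})$. Moreover $\partial_x\log\Lambda(x)=\sum_{j\geq0}j!\ch_jx^{-j-1}$, so \eqref{eq:Mumford} gives, to first order,
\[
 \Lambda(a)\Lambda(\eta-a)=(-a^2)^g\Big(1-\frac{g\eta}{a}+\eta\sum_{k\geq1}\frac{(2k-1)!\ch_{2k-1}}{a^{2k}}\Big).
\]
By \eqref{eq:linear}, the constant term of $V$ is $\varphi(y)$ and the coefficient of $\eta_0$ is $-\omega^{-1}\varphi(y)\log\varphi(y)$.

Now let $l\geq1$ and $x=a_l/\omega$. Multiplication by $g$ acts on a series as $\frac12y\partial_y$. Hence, by Lemma~\ref{lem:ch}, the coefficient of $\eta_l$ is
\[
 \frac{\varphi(y)}\omega\sum_{r\geq1}c_ry^{2r}\Big(-\frac rx+\sum_{0<k<r}\binom{2r}{2k}\frac{B_{2k}}{x^{2k}}\Big).
\]
The expression in brackets equals $x^{-2r}(B_{2r}(x)-B_{2r})-1$. So the sum over $r$ is $\cE(x;y/x)-\log\varphi(y)$.
\end{proof}

\subsection{The closed formula}
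To treat both parities of $n$ together, we write
\[
 \mathsf F_d=\sum_{g\geq0}(-1)^{ng}u^{2g-2}\,\GW_{g,d}(Z_n),\qquad [x]=2\sin\frac{ux}2 .
\]
The sign replaces $u^2$ by $(-1)^nu^2$ in every vertex series. Proposition~\ref{prop:vertex} then applies to $V_{ij}$ with $y=duA_{ij}$. At $h=0$, equation \eqref{eq:oneedge} gives
\begin{equation}\label{eq:DS}
 \mathsf F_d\big|_{h=0}=\frac{(-1)^{n(d-1)}}{d}\sum_{i<j}\frac1{[dA_{ij}][dA_{ji}]},
\end{equation}
which is \cite[Thm.~C]{DS26}. The next order is as follows.

\begin{thm}\label{thm:formula}
Let $n\geq2$, $d>0$ and $0\leq l<n$. Put $x_{ij}=d\,\ee_{li}/\ee_{ji}$. Then
\begin{multline*}
 (-1)^{n(d-1)}\,\frac{\partial\mathsf F_d}{\partial h_l}\bigg|_{h=0}
 =\sum_{i\neq j}\frac{\cE(x_{ij};uA_{il})-\log\varphi(duA_{ij})+\frac12\sum_{a=1}^{d-1}(a-x_{ij})^{-1}}{\ee_{ji}\,[dA_{ij}][dA_{ji}]}\\
 -\frac{u\,p_l}2\sum_{i,j\neq l}\ \sum_{\substack{a+b=d\\ a,b>0}}
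 \frac1{\ee_{il}\,\ee_{jl}\,[aA_{il}][bA_{jl}][aA_{li}+bA_{lj}]} .
\end{multline*}
Both sums run over ordered pairs $(i,j)$. In the first, the term $\cE$ is omitted when $i=l$. In the second, $i=j$ is allowed.
\end{thm}

\begin{proof}
The Euler class at $P_i$ is divisible by $h_i$. By \eqref{eq:loc}, a graph can therefore contribute at first order only if $\sum_\nu(\val(\nu)-1)\leq1$. Such a graph is a single edge or a path with two edges.

For a single edge, we multiply the $\{i,j\}$-term of \eqref{eq:DS} by the logarithmic derivative of $E_{ij}V_{ij}V_{ji}$. At $h=0$, equation \eqref{eq:edge} and Proposition~\ref{prop:vertex} give
\[
 \partial_{h_l}\log E_{ij}=\frac1{\omega_{ij}}\sum_{a=1}^{d-1}\frac1{a-x_{ij}},\qquad
 \partial_{h_l}\log V_{ij}=\frac{\cE(x_{ij};uA_{il})-\log\varphi(duA_{ij})}{\omega_{ij}},
\]
with $\cE$ omitted if $i=l$. Dividing the edge term equally between $(i,j)$ and $(j,i)$ yields the first sum.

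A path contributes to the coefficient of $h_l$ only if its middle vertex lies over $P_l$. Let its edges have degrees $a$ and $b$ and end at $P_i$ and $P_j$. At $h=0$ the two edge factors multiply to
\[
 \frac{(-1)^{nd}}{ab\,p_ip_jp_l^2},
\]
and the two end vertices contribute $up_i/[aA_{il}]$ and $up_j/[bA_{jl}]$. To first order, the Euler class at the middle vertex is $(-1)^{n-1}h_lp_l^2$. With $\omega_1=\ee_{il}/a$ and $\omega_2=\ee_{jl}/b$, equation \eqref{eq:lambdag} evaluates the series of integrals at that vertex as
\[
 \sum_{g\geq0}b_g(up_l)^{2g}\,\frac{(\omega_1^{-1}+\omega_2^{-1})^{2g-1}}{\omega_1\omega_2}
 =\frac{ab\,u\,p_l}{\ee_{il}\,\ee_{jl}\,[aA_{li}+bA_{lj}]} .
\]
Multiply these factors by $u^{-2}$, and by $\frac12$ for the ordering of the two edges. The result is the second sum.
\end{proof}

\begin{example}
The invariants of the resolved conifold $Z_2$ are constants, so the formula must give zero for $n=2$. Take $l=0$. Since $\cE(d;u)=\sum_{a=1}^{d-1}\big(\frac1a-\frac u2\cot\frac{au}2\big)$, the right-hand side is
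\[
 \frac{u}{2\ee_{10}[d]^2}\Big(\sum_{a=1}^{d-1}\cot\frac{au}2-\sum_{a+b=d}\frac{[d]}{[a][b]}\Big).
\]
This vanishes because $\cot\frac{au}2+\cot\frac{bu}2=2[a+b]/([a][b])$.
\end{example}

\subsection{Large-genus asymptotics}
\begin{proof}[Proof of Theorem \ref{thm:B}]
The poles of $z\mathrm e^{xz}/(\mathrm e^z-1)$ nearest to the origin are $\pm2\pi\mathrm i$. Their residues show that $B_{2g}(x)/B_{2g}\to\cos2\pi x$ for every $x\in\bC$. Hence the coefficient of $y^{2g}$ in $\cE(x;y)$ is
\[
 (-1)^g\,\frac{8\,(2g-1)!}{(2\pi)^{4g}}\,\big(\sin^2\pi x+o(1)\big).
\]
This estimate is unchanged if we multiply $\cE$ by an even convergent series in $y$ with constant term $1$. Indeed, for $0<k<g$ the ratio $(2g-2k-1)!/(2g-1)!$ is at most $1/(2k)!$ and tends to zero as $g\to\infty$, so dominated convergence applies.

In Theorem~\ref{thm:formula}, every ingredient other than $\cE$ is meromorphic at $u=0$. Also $[dA_{ij}][dA_{ji}]=d^2u^2A_{ij}A_{ji}\,(1+O(u^2))$. For $j=l$ we have $x_{ij}=d$, so $\sin\pi x_{ij}=0$. The asymptotic formula follows.

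No $\sigma_{il}$ vanishes identically. Indeed, at a general point of the hyperplane $\ee_j=\ee_i$, its $j$-th term has an essential singularity while the other terms are meromorphic. Next, $A_{il}$ is a product of $n-2\geq2$ linear forms, and $i$ is the only index common to all of them. So $A_{il}$ determines the ordered pair $(i,l)$, even up to a scalar. We may therefore choose a generic $\ee$ at which all $\sigma_{il}$ are non-zero and all $|A_{il}|$ are distinct.

A linear space strictly containing $\{h=0\}$ contains the line $s\mapsto(\ee,s\eta)$ for some $\eta\neq0$. On this line, the coefficient of $s$ in $\GW_{g,d}(Z_n)$ is $\sum_l\eta_l\,\partial_{h_l}\GW_{g,d}(Z_n)|_{h=0}$. Among the pairs $(i,l)$ with $\eta_l\neq0$, the one with the largest $|A_{il}|$ dominates as $g\to\infty$. So this coefficient has factorial growth of order $2$. Now apply Lemma~\ref{lem:growth}.
\end{proof}

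\section{Vanishing weights and proof of Theorem \ref{thm:A}}

\subsection{Two or three small weights}
We write $O(k)$ for terms of order at least $k$ in the variables that tend to zero.

\begin{lem}\label{lem:small}
As $x,y,z\to0$, the following hold on every moduli space of stable pointed curves of genus $g$.
\begin{enumerate}
\item If $g\geq1$, then $\Lambda(x)\Lambda(y)=-(x+y)\lambda_g\lambda_{g-1}+O(2)$.
\item If $g=1$, then $\Lambda(x)\Lambda(y)\Lambda(z)=O(2)$. If $g\geq2$, then
\[
 \Lambda(x)\Lambda(y)\Lambda(z)=\tfrac12(-1)^{g-1}(x+y)(y+z)(z+x)\,\lambda_{g-1}^3+O(4).
\]
\end{enumerate}
Consequently, for $g\geq2$,
\begin{equation}\label{eq:cubic}
 V_g(\omega;x,y,z,w_1,\ldots,w_k)=\frac{(-1)^{g-1}M_g}{2\omega^3}\,(x+y)(y+z)(z+x)\,(w_1\cdots w_k)^g+O(4).
\end{equation}
\end{lem}

\begin{proof}
Part (i) and the case $g=1$ of (ii) follow from $\lambda_g^2=0$. For $g\geq2$ the Hodge classes are pulled back from $\Mbar_g$, so their products vanish above degree $3g-3$. The term of degree $3g-3$ in the triple product is
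\[
 (-1)^{g-1}\Big(xyz\,\lambda_{g-1}^3+\big(x^2y+xy^2+y^2z+yz^2+z^2x+zx^2\big)\lambda_g\lambda_{g-1}\lambda_{g-2}\Big).
\]
Substituting $\lambda_{g-1}^3=2\lambda_g\lambda_{g-1}\lambda_{g-2}$ gives (ii). Finally, $\lambda_{g-1}^3\Lambda(w)=w^g\lambda_{g-1}^3$ for degree reasons, which gives \eqref{eq:cubic}.
\end{proof}

For the rest of this section we fix $n\geq2$, $d>0$ and a generic $\ee$, and we expand $G^m_g$ around $h=v=0$. At this point the non-zero weights at $P_i$ occur in opposite pairs. By \eqref{eq:Mumford} they contribute the scalar $\big((-1)^{n-1}p_i^2\big)^g$ to a vertex of genus $g$.

\begin{prop}\label{prop:m1}
The restriction of $G^1_g$ to the Calabi--Yau hyperplane has factorial growth of order $1$.
\end{prop}

\begin{proof}
The weights $h_i$ and $v_1$ at $P_i$ are small. By \eqref{eq:loc} and Lemma~\ref{lem:small}(i), the contribution of a graph vanishes to order at least
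\[
 \sum_\nu(\val(\nu)-1)+b_1(\Gamma)+\#\{\nu:g_\nu\geq1\}.
\]
For $g\geq1$, the linear part of $G_g^1$ thus comes only from single edges with the whole genus at one end. By \eqref{eq:oneedge} and \eqref{eq:L}, it equals
\[
 -L_g\sum_{i\neq j}\frac{C^0_{ij}\,(h_i+v_1)}{\omega_{ij}}\,\rho_{ij}^{\,g},\qquad
 \rho_{ij}=(-1)^{n-1}\frac{d\,p_i^2}{\ee_{ji}} .
\]
The polynomials $\rho_{ij}$ are pairwise distinct. For $n=2$ they are $\pm d\ee_{10}$. For $n\geq3$, the unique simple factor of $\rho_{ij}$ determines $\{i,j\}$, and the double factors then determine $i$.

Restrict to the Calabi--Yau line $v_1=s$, $h_0=-s$, with all other $h_i$ zero. The coefficient of $\rho_{10}^g$ is non-zero on this line. The claim follows from \eqref{eq:LM}, \eqref{eq:expsum} and Lemma~\ref{lem:growth}(i).
\end{proof}

\begin{prop}\label{prop:m2}
The sequence $G^2_g$ has factorial growth of order $2$. If $n\geq3$, so does its restriction to the Calabi--Yau hyperplane.
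\end{prop}

\begin{proof}
There are now three small weights $h_i,v_1,v_2$ at $P_i$. By Lemma~\ref{lem:small}(ii), the contribution of a graph vanishes to order at least
\[
 \sum_\nu(\val(\nu)-1)+2\,b_1(\Gamma)+2\,\#\{\nu:g_\nu=1\}+3\,\#\{\nu:g_\nu\geq2\}.
\]
For $g\geq2$ this is at least $4$, unless the graph is a single edge with the whole genus at one end. By \eqref{eq:oneedge} and \eqref{eq:cubic},
\begin{equation}\label{eq:G2}
 G^2_g=-\frac{M_g}2\,(v_1+v_2)\sum_i(h_i+v_1)(h_i+v_2)\,\alpha_i\,\big((-1)^np_i^2\big)^g+O(4),
\end{equation}
where
\[
 \alpha_i=\sum_{j\neq i}\frac{C_{ij}^0}{\omega_{ij}^3}=-\frac{(-1)^{n(d-1)}}{p_i}\sum_{j\neq i}\frac1{\ee_{ji}\,p_j}.
\]
The function $\alpha_i$ is not zero, since only the $j$-th term of the last sum has a pole along $\ee_j=\ee_i$.

If $n\geq3$, the polynomials $p_i^2$ are pairwise distinct. Restrict to the Calabi--Yau line $v_1=v_2=s$, $h_0=-2s$, with all other $h_i$ zero. By \eqref{eq:LM} and \eqref{eq:expsum}, the coefficient of $s^3$ has factorial growth of order $2$.

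If $n=2$, then $p_0=-p_1=\ee_{10}$ and $\alpha_0=-\alpha_1=\ee_{10}^{-3}$. So \eqref{eq:G2} becomes
\begin{equation}\label{eq:conifold}
 G^2_g=-\tfrac12M_g\,\ee_{10}^{2g-3}\,(v_1+v_2)(h_0-h_1)(h_0+h_1+v_1+v_2)+O(4).
\end{equation}
Along a general line through $h=v=0$, the cubic coefficient has factorial growth of order $2$. In both cases we conclude by Lemma~\ref{lem:growth}(i).
\end{proof}

The last factor in \eqref{eq:conifold} is the equation of the Calabi--Yau hyperplane. This is why the argument gives no divergence for Calabi--Yau actions on the fivefold $Z_2\times\bC^2$.

\subsection{Adding affine directions}
\begin{lem}\label{lem:add}
Let $m\geq m'+2$. If $G_g^{m'}$ has factorial growth of order $r$, then so does the restriction of $G_g^m$ to the Calabi--Yau hyperplane.
\end{lem}

\begin{proof}
Choose non-zero numbers $\gamma_{m'+1},\ldots,\gamma_m$ with sum zero. Substitute
\[
 v_k=\gamma_ks\quad(m'<k<m),\qquad v_m=\gamma_ms-\sum_lh_l-\sum_{k\leq m'}v_k .
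\]
This is a linear map into the Calabi--Yau hyperplane. Since $\Lambda$ is monic of degree $g$, the coefficient of $s^{(m-m')g}$ in the resulting polynomial is $\big(\prod_k\gamma_k\big)^gG_g^{m'}$. Now apply Lemma~\ref{lem:growth}(i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
By Lemma~\ref{lem:growth}(ii), it suffices to prove the stated growth for the polynomials $G_g^m$ on the relevant space of parameters. By Lemma~\ref{lem:growth}(i), growth on the Calabi--Yau hyperplane implies growth of the unrestricted polynomials.

If $N$ is even, then $m$ is odd. The case $m=1$ is Proposition~\ref{prop:m1}. The case $m\geq3$ follows from it by Lemma~\ref{lem:add} with $m'=1$.

If $N\geq7$ is odd, then $m$ is even. If $m=0$, then $n\geq4$, and Theorem~\ref{thm:B} applies because the Calabi--Yau hyperplane strictly contains $\{h=0\}$. If $m=2$, then $n\geq3$, and we use the second assertion of Proposition~\ref{prop:m2}. If $m\geq4$, we use its first assertion and Lemma~\ref{lem:add} with $m'=2$.

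The statement about $Z_2\times\bC^2$ is the first assertion of Proposition~\ref{prop:m2} for $n=2$.
\end{proof}

\section{Other toric targets and proof of Theorem \ref{thm:C}}

In both cases of Theorem~\ref{thm:C}, every graph of class $\beta$ is a single edge of degree one. Let $C$ be a complete invariant curve with fixed points $P$ and $P'$, and let $t_{P,C}$ be its tangent weight at $P$. By \eqref{eq:loc}, the curve contributes
\begin{equation}\label{eq:degone}
 u^{-2}R_C\,V_{P,C}V_{P',C},\qquad R_C=\frac{e(H^1(C,N_C))}{e(H^0(C,N_C))}.
\end{equation}
Here $V_{P,C}$ is the vertex series at $P$ with $\omega=t_{P,C}$. The factor $R_C$ does not depend on $u$. It is a product of terms $(w-k\,t_{P,C})^{\pm1}$, where $w$ is a normal weight at $P$ and $k\in\mathbb Z$, and each pair $(w,k)$ occurs at most once. The coefficient of $u^{2g}$ in $V_{P,C}V_{P',C}$ becomes a polynomial of degree $O(g)$ after multiplication by $t_{P,C}^{3g}$.

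\begin{proof}[Proof of Theorem \ref{thm:C}(i)]
Put $f_g=v_1\cdots v_m\,\GW_{g,\beta}(X\times\bC^m)$. There is a non-zero polynomial $D$ in the parameters of $X$ such that $D^{g+1}f_g$ is a polynomial of degree $O(g)$.

Since $X$ is Calabi--Yau, the sum $\kappa$ of the tangent weights is the same at all its fixed points. Fix generic parameters for $X$, so that $\kappa\neq0$ and $D\neq0$. Consider the Calabi--Yau line
\[
 (v_1,v_2,v_3)=(s,s,-2s),\qquad v_4=\cdots=v_m=-\frac{\kappa}{m-3}.
\]
Let $\mathrm e_P$ be the product of the tangent weights of $X$ at $P$. By Lemma~\ref{lem:small}, the terms of \eqref{eq:degone} with positive genus at both ends are $O(s^4)$. For $g\geq2$, equation \eqref{eq:cubic} therefore gives
\[
 f_g=(-1)^{g-1}M_g\,(v_4\cdots v_m)^g\,s^3\sum_P\alpha_P\,\mathrm e_P^{\,g}+O(s^4),\qquad
 \alpha_P=\sum_{\substack{C\ni P\\ [C]=\beta}}\frac{R_C}{t_{P,C}^3},
\]
where $R_C$ is computed in $X$.

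The tangent weights at a fixed point form a basis of the character lattice. Suppose that $\mathrm e_P=\mathrm e_{P'}$ as polynomials. By unique factorisation, the bases at $P$ and $P'$ agree up to order and signs. Both have sum $\kappa$, so all the signs are positive. The two cones of the fan then coincide, and $P=P'$. Hence the $\mathrm e_P$ are pairwise distinct.

Now let $P$ lie on an invariant curve $C$ of class $\beta$. The $C$-term of $\alpha_P$ has a triple pole along $t_{P,C}=0$. By the description of $R_C$ above, every other term has at most a simple pole there. So $\alpha_P$ is not zero.

By \eqref{eq:LM} and \eqref{eq:expsum}, the coefficient of $s^3$ in $D^{g+1}f_g$ has factorial growth of order $2$. Lemma~\ref{lem:growth} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}(ii)]
If only one $a_j$ is non-zero, then $Z=\Tot\cO_{\bP^1}(-2)\times\bC^{N-2}$ and part (i) applies.

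Otherwise we can order the summands so that $a_1,a_2\neq0$ and $a_1+a_2\neq-1$. Indeed, if exactly two of the $a_j$ are non-zero, their sum is $-2$. If at least three are non-zero, their pairwise sums cannot all be odd.

The tangent weights at $0$ and $\infty$ are $(t,w_1,\ldots,w_{N-1})$ and $(-t,w_1-a_1t,\ldots,w_{N-1}-a_{N-1}t)$. Since $N\geq7$, we may consider the Calabi--Yau line
\begin{gather*}
 t=1,\qquad w_1=a_1,\qquad w_2=a_2,\qquad (w_3,w_4,w_5)=(s,s,-2s),\\
 w_6=\cdots=w_{N-1}=-\frac{1+a_1+a_2}{N-6}.
\end{gather*}
Along this line two of the weights at $\infty$ vanish. Since $\lambda_g^2=0$, the vertex series at $\infty$ is identically $1$. By \eqref{eq:cubic}, for $g\geq2$ the coefficient of $s^3u^{2g}$ in the product of the two vertex series is
\[
 (-1)^{g-1}M_g\,(a_1a_2\,w_6\cdots w_{N-1})^g .
\]
This has factorial growth of order $2$. Apply Lemma~\ref{lem:growth} to $t^{3g}$ times the coefficient of $u^{2g}$ in the product. The remaining factor $R_C$ in \eqref{eq:degone} is a fixed non-zero rational function on the Calabi--Yau hyperplane, so the theorem follows.
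\end{proof}

\end{document}
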